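\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\LL}{\bm{\mathcal L}}
\newcommand{\G}{{\bm G}}
\newcommand{\T}{{\bm T}}
\newcommand{\U}{{\bm U}}
\newcommand{\f}{{\bm f}}
\newcommand{\g}{{\bm g}}
\newcommand{\hh}{{\bm h}}
\newcommand{\uu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\ww}{{\bm w}}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[On strongly coupled systems]{On strongly coupled systems of partial differential equations with unbounded coefficients}
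\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximum principle, up to a multiplicative constant, for nonautonomous parabolic systems in $\Rd$ which have unbounded coefficients and are coupled up to the second order. The principal part satisfies the Legendre--Hadamard condition and the coupling need not be small. The drift may grow faster than any polynomial, also when the potential vanishes. We deduce that the Cauchy problem is well posed in $C_b(\Rd;\Rm)$. Under further assumptions, we obtain estimates of the derivatives up to the third order, maximal Schauder regularity and a description of all the systems of invariant measures. Finally, we show that the hypotheses of the scalar theory are not enough for such systems: a constant diffusion and a smooth one-sided Lipschitz drift may produce a Cauchy problem with no bounded solution.
\end{abstract}
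\maketitle

\section{Introduction}

We study elliptic operators $\A$ which act on smooth functions $\uu:\Rd\to\Rm$ as
\begin{equation}\label{op}
\A(t)\uu=\sum_{i,j=1}^dQ^{ij}(t,\cdot)D_{ij}\uu+\sum_{j=1}^d\big(b_j(t,\cdot)I+P^j(t,\cdot)\big)D_j\uu+C(t,\cdot)\uu.
\end{equation}
Here $Q^{ij}$, $P^j$ and $C$ are full $m\times m$ matrices, $b=(b_1,\dots,b_d)$ is a vector field, and all of them may be unbounded. Our aim is to solve the Cauchy problem
\begin{equation}\label{cp}
\left\{\begin{array}{ll}
D_t\uu=\A\uu+\g &\text{in }(s,T]\times\Rd,\\[1mm]
\uu(s,\cdot)=\f &\text{in }\Rd,
\end{array}\right.
\end{equation}
in spaces of bounded continuous functions.

For a single equation this theory rests on the maximum principle and on Lyapunov functions (see \cite{Lo}). It has been extended to systems one kind of coupling at a time. Zero-order coupling is treated in \cite{DL} and first-order coupling in \cite{AALT,AFL}, always with the same scalar principal part in all the equations. Diagonal principal parts which change from equation to equation are admitted in \cite{AnL} and by Addona and Lorenzi \cite{AL}, whose paper is our starting point, but there the coupling is of order zero. All these papers use a differential inequality for $|\uu|^2$, or for the components of $\uu$, to which a classical maximum principle applies.

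This method stops at second-order coupling, since the maximum modulus principle forces the principal part to be scalar \cite{KM}. The obstruction is pointed out in the introduction of \cite{AFL}, and second-order coupling has accordingly been studied in $L^p$-spaces with $p<\infty$ \cite{ALM1,ALM2}. The sup-norm results that we know for strongly coupled systems with growing coefficients are of two types. For the dissipative systems of Eidelman (see \cite{Ei,IP}) the principal part is bounded and the first-order coefficients are bounded by the square root of the potential. Otten \cite{Ot} computes the kernel of $A\Delta+\langle Sx,\nabla\rangle-B$, where $S$ is skew-symmetric and $A,B$ are constant and simultaneously diagonalizable. Neither covers the basic operator $\sum Q^{ij}D_{ij}-|x|^2\langle x,\nabla\rangle$, even for constant $Q^{ij}$.

Our main result (Theorems \ref{thm:max} and \ref{thm:ex}) is the unique solvability of \eqref{cp}, together with the estimate
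\begin{equation}\label{intro:max}
\|\uu\|_\infty\le c_0\big(\|\f\|_\infty+\|\g/V\|_\infty\big).
\end{equation}
Here $V\ge0$ is a rate of dissipation of $C$. The constant $c_0$ depends neither on $T-s$ nor on the size of the coefficients. Let $\mu$ be the size of the diffusion and $\rho$ the rate at which the flow of $b$ contracts. For smooth coefficients our main assumption says, roughly, that
\[
\mu^{-1}|DQ|^2+\mu^{1/3}|D^2b|^{2/3}+\mu^{-1}|P|^2\le\eps(\rho+V)
\]
with $\eps$ small. A constant may be added to $V$ at the price of an exponential factor in \eqref{intro:max}, so on bounded time intervals the condition matters only at infinity. For instance, let $Q$, $P$ and $-C$ grow like $|x|^\alpha$, $|x|^p$ and $|x|^\gamma$, and let $b=-x(1+|x|^2)^{\beta/2}$. Then we obtain well-posedness and Schauder estimates as soon as
\begin{equation}\label{range}
\alpha<2+\max\{\beta,\gamma\},\qquad 2p<\alpha+\max\{\beta,\gamma\}.
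\end{equation}
For $d\ge3$ the first bound is, up to the endpoint, the threshold for uniqueness in the scalar case.

The proof has two ingredients. The first is a Gaussian bound for systems with a linear dissipative drift, which is uniform with respect to the drift. It yields local estimates in tubes around the trajectories of $b$. The second is the observation that, although $|\uu|$ obeys no maximum principle, the sum of $|\uu|$ and a large multiple of its local oscillation does. Indeed, the loss in the estimate of $|\uu|$ is proportional to the oscillation, and the flow contracts the oscillation. This sum plays the role of the auxiliary function in Bernstein's method. We borrow the idea of freezing the coefficients along the flow from Krylov and Priola \cite{KP}, the use of entire matrix symbols from \cite{Ei,Fr}, and the passage from derivative estimates to Schauder estimates from Lunardi \cite{Lu}.

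Our hypotheses do not contain those of the weakly coupled theory, where no quantitative regularity is needed for well-posedness and the ellipticity ratio may be unbounded. Some restriction is unavoidable, however. Theorem \ref{thm:cex} shows that \eqref{intro:max} fails if $\eps$ is not small, even for a constant diffusion and a uniformly convex potential $\Psi$ with $b=-\nabla\Psi$. It also shows that a Lyapunov function and a one-sided Lipschitz condition on $b$ do not ensure existence.

Section \ref{s:hyp} contains the hypotheses and the local estimates. In Section \ref{s:max} we prove \eqref{intro:max}, construct the evolution operator and couple blocks of equations with unrelated diffusions and drifts. Section \ref{s:sch} deals with derivative and Schauder estimates, and Section \ref{s:inv} with invariant measures and asymptotic behaviour. Examples and counterexamples are in Section \ref{s:ex}. The Gaussian bound is proved in the Appendix.

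\medskip
\paragraph{\bf Notation}
Vectors carry the Euclidean norm and matrices the operator norm. We set $|Q|=\sum|Q^{ij}|$, $|P|=\sum|P^j|$, $Q[\xi]=\sum Q^{ij}\xi_i\xi_j$ and $\jx=(1+|x|^2)^{1/2}$. For a square matrix $M$, not necessarily symmetric, and $a\in\R$, the inequality $M\le a$ means that $\langle M\xi,\xi\rangle\le a|\xi|^2$ for all $\xi$, and similarly for $M\ge a$. By $D^k$ we denote spatial derivatives, by $B(x,r)$ open balls, and $B_r=B(0,r)$. A classical solution to \eqref{cp} is continuous in $[s,T]\times\Rd$ and of class $C^{1,2}$ in $(s,T]\times\Rd$. The space $C_b^{0,\beta}([s,T]\times\Rd;\Rm)$ consists of the continuous functions $\g$ such that $\sup_t\|\g(t,\cdot)\|_{C^\beta_b}<\infty$.

\section{Hypotheses and local estimates}\label{s:hyp}

Fix $s<T$ and $\theta\in(0,1)$. Given $K\ge1$ and $\eps>0$, we say that $\A$ satisfies $H(K,\eps)$ when the following conditions hold.

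\begin{hyp}\label{hyp}
The coefficients of $\A$ belong to $C^{\theta/2,\theta}_{\rm loc}([s,T]\times\Rd)$. There exist functions $\mu>0$, $\rho\ge0$, $V\ge0$ and a $d\times d$ matrix $M$ in the same class, and a positive function $r\in C^1(\Rd)$ with $|\nabla r|\le1/2$, with the properties below. Here $\nu:=\mu/r^2$, the points $(t,x)\in[s,T]\times\Rd$ and $x',x''\in\overline{B(x,r(x))}$ are arbitrary, and functions without arguments are evaluated at $(t,x)$.
\begin{enumerate}[\rm (i)]
\item $Q(t,x')[\xi]\ge\mu|\xi|^2$ for all $\xi\in\Rd$, $|Q(t,x')|\le K\mu$ and
\[
|Q(t,x')-Q(t,x'')|\le K\mu\,r^{-\theta}|x'-x''|^\theta;
\]
\item $|b(t,x')-b-M(x'-x)|+|P(t,x')|\le K\mu/r$;
\item $C\le-V$, $|C(t,x')-C|\le\eps V$ and $V(t,x')\le KV$;
\item $M\le r^{-1}\langle b,\nabla r\rangle-\rho$ and $\nu\le\eps(\rho+V)$;
\item there exist $\lambda\ge0$ and a function $1\le\varphi\in C^1(\Rd)$, which tends to $\infty$ at infinity, such that $r|\nabla\varphi|\le1/2$ and $\langle b,\nabla\varphi\rangle+\nu/\eps\le\eps V\varphi+\lambda$.
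\end{enumerate}
\end{hyp}

\begin{rmk}\label{rmk}
Conditions (i) and (ii) say that, at the scale $r$, the diffusion is regular and the drift is close to an affine one. The diffusion crosses this scale in a time of order $1/\nu$, and $\rho$ is a rate of contraction for the metric $r^{-2}|dx|^2$. No two-sided bound on $b$, $M$ or $C$ is assumed.

The hypotheses remain true if $K$ and $\eps$ are increased, and if $\A$ and $V$ are replaced by $\A-\omega$ and $V+\omega$ with $\omega>0$. If they hold only for $\A-\omega$, our results apply to $e^{-\omega(t-s)}\uu$. Finally, for $x'\in\overline{B(x,r(x))}$ they imply
\begin{equation}\label{slow}
r(x')\ge\frac{r(x)}2,\quad|\nabla\varphi(x')|\le\frac1{r(x)},\quad|\varphi(x')-\varphi(x)|\le1,\quad\nu(t,x')\le4K\nu(t,x).
\end{equation}
\end{rmk}

\subsection{A model operator}
Let $0<\sigma\le1$. On $[0,\sigma]\times\overline{B_1}$ we consider
\[
\LL\vv=\sum_{i,j}A^{ij}(t,y)D_{ij}\vv+\sum_j\big((M_0(t)y)_jI+R^j(t,y)\big)D_j\vv+C_0(t)\vv.
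\]
We assume that
\begin{equation}\label{model}
A[\xi]\ge|\xi|^2,\quad|A|+[A(t,\cdot)]_{C^\theta}+|R|\le K_0,\quad M_0\le-\rho_0\le0,\quad C_0\le-V_0\le0,
\end{equation}
where $A$, $R$, $C_0$ and $V_0=V_0(t)$ are H\"older continuous, and $M_0$ and $\rho_0=\rho_0(t)$ are continuous. We extend $A$ and $R$ to $y\in\Rd$ by composing them with the radial projection onto $\overline{B_1}$. \emph{In this subsection the constants depend only on $d$, $m$, $\theta$ and $K_0$.} In particular, they do not depend on the size of $M_0$ and $C_0$.

For $\tau\le t$ define the matrices $\Phi(t,\tau)$ and $E(t,\tau)$ by
\[
D_\tau\Phi=-M_0(\tau)\Phi,\qquad D_tE=C_0(t)E,\qquad\Phi(t,t)=I,\qquad E(\tau,\tau)=I.
\]
Then $|\Phi(t,\tau)|\le e^{-\int_\tau^t\rho_0}$ and $|E(t,\tau)|\le e^{-\int_\tau^tV_0}$.

The change of variables $y\mapsto\Phi(t,0)y$ removes the linear drift and leaves a uniformly parabolic system with bounded H\"older coefficients. Hence, by the classical theory (\cite{Ei}, \cite[Chapter 9]{Fr}), $\LL$ has an evolution operator $\U(t,\tau)$ in $C_b(\Rd;\Rm)$, given by a fundamental matrix with Gaussian bounds. Bounded classical solutions with a bounded, spatially H\"older source are given by the variation-of-constants formula. By approximation, this formula also holds for all compactly supported $C^{1,2}$ functions. The classical bounds depend on $M_0$, whereas those in the next proposition, which is proved in the Appendix, do not.

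\begin{prop}\label{prop:ker}
Let $\Gamma(t,\tau)$ be the evolution operator of the scalar operator $\Lambda\Delta+\langle M_0(t)y,\nabla\rangle$, where $\Lambda=4K_0^2$. For $\f\in C_b(\Rd;\Rm)$ and $0\le\tau<t\le\sigma$,
\begin{equation}\label{ker}
|\U(t,\tau)\f|+\sqrt{t-\tau}\,|D\U(t,\tau)\f|\le c\,e^{-\int_\tau^tV_0}\,\Gamma(t,\tau)|\f|\quad\text{in }\Rd.
\end{equation}
\end{prop}

The kernel of $\Gamma(t,\tau)$ at $y$ is a Gaussian measure with mean $\Phi(t,\tau)y$ and covariance at most $2\Lambda(t-\tau)I$. On constant functions $\U(t,\tau)$ acts as $E(t,\tau)$. Applying \eqref{ker} to $\f-\f(\Phi(t,\tau)y)$, we therefore get, for bounded Lipschitz $\f$,
\begin{equation}\label{lip}
\begin{aligned}
&|\U(t,\tau)\f(y)-E(t,\tau)\f(\Phi(t,\tau)y)|\le c\sqrt{t-\tau}\,{\rm Lip}(\f),\\
&|D\U(t,\tau)\f(y)|\le c\,{\rm Lip}(\f).
\end{aligned}
\end{equation}

In the next two lemmas, $\vv$ and $\hh$ are continuous in $[0,\sigma]\times\overline{B_1}$, $\vv$ is of class $C^{1,2}$ in $(0,\sigma]\times\overline{B_1}$, and $D_t\vv=\LL\vv+\hh$. We denote by $\|\cdot\|$ the sup-norm on this cylinder and set
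\[
H=\int_0^\sigma\max_{|y|\le1}|\hh(t,y)|\,dt,\qquad\Omega=\max_{0\le t\le\sigma,\ |y|\le1}|\vv(t,y)-\vv(t,0)|.
\]

\begin{lemm}\label{lem:loc}
For a fixed smooth function $0\le\chi\le1$, equal to $1$ in $B_{1/4}$ and supported in $B_{1/2}$,
\begin{gather}
\max_{|y|\le1/4}|\vv(\sigma,y)-\U(\sigma,0)(\chi\vv(0,\cdot))(y)|\le c(\sqrt\sigma\|\vv\|+H),\label{loc0}\\
\sqrt\sigma\,|D\vv(\sigma,0)|\le c(\|\vv\|+\|\hh\|).\label{loc1}
\end{gather}
If $\vv$ is of class $C^{1,2}$ up to $t=0$, then also
\begin{equation}\label{loc2}
|D\vv(\sigma,0)|\le c\Big(\max_{|y|\le1}|D\vv(0,y)|+\|\vv\|+\|\hh\|\Big).
\end{equation}
\end{lemm}

\begin{proof}
By starting from a positive time and letting it tend to $0$, we may assume that $\vv$ is $C^{1,2}$ up to $t=0$. Let $1/4\le a<a'\le1$ and $\ell=a'-a$. Let $0\le\chi\le1$ be radial and radially nonincreasing, equal to $1$ in $B_a$ and supported in $B_{a'}$, with $|D^j\chi|\le c\ell^{-j}$ for $j=1,2$. Set $p_a(t)=\max_{|y|\le a}|D\vv(t,y)|$. Then $(D_t-\LL)(\chi\vv)=\chi\hh+\bm k$, where
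\[
|\bm k(t,y)|\le c\ell^{-1}p_{a'}(t)+\big(c\ell^{-2}+\psi(t,y)\big)\|\vv\|,\qquad\psi(t,y):=\langle M_0(t)y,\nabla\chi(y)\rangle\ge0.
\]
The function $\psi$ may be arbitrarily large, but its sign allows us to control it. For $|y|\le a$ and $t'<t$,
\[
\int_{t'}^t\Gamma(t,\tau)\big(\Lambda\Delta\chi+\psi(\tau,\cdot)\big)(y)\,d\tau=\Gamma(t,t')\chi(y)-1\le0.
\]
Hence $\int_{t'}^t\Gamma(t,\tau)\psi(\tau,\cdot)(y)\,d\tau\le c\ell^{-2}(t-t')$. By the layer-cake formula, every nonincreasing function $q\ge0$ satisfies
\begin{equation}\label{sign}
\int_0^tq(t-\tau)\,\Gamma(t,\tau)\psi(\tau,\cdot)(y)\,d\tau\le c\ell^{-2}\int_0^tq(\tau)\,d\tau,\qquad|y|\le a.
\end{equation}

For any $\omega\ge0$ we have
\begin{equation}\label{duh}
\chi\vv(t)=e^{-\omega t}\U(t,0)(\chi\vv(0))+\int_0^te^{-\omega(t-\tau)}\U(t,\tau)(\omega\chi\vv+\chi\hh+\bm k)(\tau)\,d\tau.
\end{equation}
Take $\omega=L^2/\ell^2$ with $L\ge1$, and $q(t)=t^{-1/2}e^{-\omega t}$. From \eqref{ker}, \eqref{sign} and \eqref{duh},
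\[
p_a(t)\le\|D\U(t,0)(\chi\vv(0))\|_\infty+c\int_0^tq(t-\tau)\Big(\frac{p_{a'}(\tau)}\ell+\max_{|y|\le1}|\hh(\tau,y)|\Big)d\tau+\frac{cL}\ell\|\vv\|.
\]
Let $X$ be $L^1(0,\sigma)$, or the space with norm $\sup_t\sqrt t\,|p(t)|$, or $L^\infty(0,\sigma)$. On each of them the convolution with $q$ has norm at most $c\omega^{-1/2}=c\ell/L$; for the second one, split the integral at $t/2$. We fix $L$ large and estimate the first term by \eqref{ker} or \eqref{lip}. This gives
\[
\|p_a\|_X\le\tfrac12\|p_{a'}\|_X+c\ell^{-1}J_X,
\]
where $J_X$ is the expression in brackets on the right-hand side of \eqref{loc0}, \eqref{loc1} and \eqref{loc2}, respectively. Iteration along the radii $a_k=1-\frac12(\frac23)^k$ yields $\|p_{1/2}\|_X\le cJ_X$. This proves \eqref{loc1} and \eqref{loc2}. Estimate \eqref{loc0} follows from \eqref{duh} with $\omega=0$, $a=1/4$ and $a'=1/2$, from \eqref{sign} with $q=1$, and from the bound for $\|p_{1/2}\|_{L^1}$.
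\end{proof}

\begin{lemm}\label{lem:step}
There exist $c_1\ge1$ and $\sigma_0>0$ such that the following estimates hold when $\sigma\le\sigma_0$.
\begin{enumerate}[\rm (i)]
\item $\displaystyle\max_{|y|\le1/4}|\vv(\sigma,y)|\le c_1\Big(e^{-\int_0^\sigma V_0}\max_{|y|\le1}|\vv(0,y)|+\sqrt\sigma\|\vv\|+H\Big)$.
\item $|\vv(\sigma,0)-E(\sigma,t)\vv(t,y)|\le c_1(\Omega+H)$ for all $(t,y)\in[0,\sigma]\times\overline{B_1}$.
\item If $\rho_0+V_0\ge1/\eps$ and $0<l\le\sigma/2$, then
\[
\max_{|y|\le1/4}|\vv(\sigma,y)-\vv(\sigma,0)|\le c_1\Big(\sqrt\sigma+\frac{\sqrt l+e^{-l/\eps}}{\sqrt\sigma}\Big)\Omega+c_1H.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from \eqref{ker} and \eqref{loc0}.

The function $\ww(t,y)=\vv(t,y)-E(t,0)\vv(0,0)$ solves the same equation as $\vv$. Moreover, $|\ww(0,\cdot)|\le\Omega$ and $|\ww(t,y)-\ww(t,0)|\le\Omega$. Applying (i) to $\ww$ on every interval $[0,t]$, we find $\|\ww\|\le\Omega+c(\Omega+\sqrt\sigma\|\ww\|+H)$. If $\sigma_0$ is small, it follows that $\|\ww\|\le c(\Omega+H)$. This proves (ii), whose left-hand side equals $|\ww(\sigma,0)-E(\sigma,t)\ww(t,y)|$.

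In (iii) we may replace $\vv$ by $\ww$. Set $\f=\U(\sigma-l,0)(\chi\ww(0,\cdot))$. By \eqref{loc0}, in $\overline{B_{1/4}}$ the function $\ww(\sigma,\cdot)$ differs from $\U(\sigma,\sigma-l)\f$ by at most $c(\sqrt\sigma\,\Omega+H)$. By \eqref{ker}, ${\rm Lip}(\f)\le c\sigma^{-1/2}\Omega$. Since $|E(\sigma,\sigma-l)|\,|\Phi(\sigma,\sigma-l)|\le e^{-l/\eps}$, estimate \eqref{lip} shows that the oscillation of $\U(\sigma,\sigma-l)\f$ in $\overline{B_{1/4}}$ is at most $c(\sqrt l+e^{-l/\eps}){\rm Lip}(\f)$.
\end{proof}

\subsection{Tubes}\label{ss:tubes}
Assume $H(K,\eps)$ and let $\uu$ be a classical solution to \eqref{cp}, with $\g$ continuous. Given $z_0=(t_0,x_0)$ with $t_0>s$, let $\gamma$ be any solution of
\[
\gamma'(t)=-b(t,\gamma(t))\quad(t\le t_0),\qquad\gamma(t_0)=x_0.
\]
Functions without arguments are now evaluated at $(t,\gamma(t))$. Hypothesis \ref{hyp}(v) gives $-\frac d{dt}\varphi(\gamma(t))\le\eps V\varphi+\lambda$. Thus $\gamma$ can be continued backwards, within $[s,t_0]$, as long as $\int_t^{t_0}V$ remains bounded.

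Let $t_1<t_0$ be in the domain of $\gamma$, with $\sigma:=\int_{t_1}^{t_0}\nu\le1$. The set of the points
\[
(t,x'),\qquad t\in[t_1,t_0],\quad x'=\gamma(t)+r(\gamma(t))y,\quad|y|\le1,
\]
will be called a \emph{tube} with top $z_0$, bottom $z_1=(t_1,\gamma(t_1))$ and length $\sigma$. Set $\tau=\int_{t_1}^t\nu$ and $\vv(\tau,y)=\uu(t,x')$. The chain rule gives $D_\tau\vv=\LL\vv+\hh$, with
\begin{equation}\label{tube}
\begin{gathered}
A=\frac{Q(t,x')}\mu,\qquad M_0=\frac1\nu\Big(M-\frac{\langle b,\nabla r\rangle}rI\Big),\qquad C_0=\frac C\nu,\\
R^j=\frac r\mu\Big(\big(b(t,x')-b-rMy\big)_jI+P^j(t,x')\Big),\qquad
\hh=\frac{(C(t,x')-C)\vv+\g(t,x')}\nu.
\end{gathered}
\end{equation}
Conditions \eqref{model} hold with $K_0=(d+2)K$, $\rho_0=\rho/\nu$ and $V_0=V/\nu$. Moreover, $\rho_0+V_0\ge1/\eps$.

\section{The maximum principle and the evolution operator}\label{s:max}

\begin{thm}\label{thm:max}
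There exist positive constants $\eps_0$ and $c_0$, depending only on $d$, $m$, $\theta$ and $K$, with the following property. Let $\A$ satisfy $H(K,\eps)$ with $\eps\le\eps_0$, let $\f\in C_b(\Rd;\Rm)$, and let $\g$ be continuous with $|\g|\le NV$ for a constant $N\ge0$. If $\uu$ is a classical solution to \eqref{cp} and $\uu=o(\varphi)$ as $|x|\to\infty$, uniformly in $t$, then
\begin{equation}\label{max}
\sup_{[s,T]\times\Rd}|\uu|\le c_0(\|\f\|_\infty+N).
\end{equation}
\end{thm}

\begin{proof}
Let $c_1$ be as in Lemma \ref{lem:step} and $\kappa=32c_1$. We introduce the continuous functions
\[
\OO(t,x)=\max_{|y|\le1/4}|\uu(t,x+r(x)y)-\uu(t,x)|,\qquad F=|\uu|+\kappa\OO.
\]
Set $c_2=(1+2\kappa)c_1$. We choose first $n\ge1$ and $\delta\le\sigma_0$, then $l\le\delta/2$, and finally $\eps_0$, so that for $\eps\le\eps_0$
\begin{gather}
5c_2(e^{-n}+\sqrt\delta+\eps n)\le\frac12,\qquad c_1\Big(\sqrt\delta+\frac{\sqrt l+e^{-l/\eps}}{\sqrt\delta}\Big)\le\frac1{32},\label{ch1}\\
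\eps<\delta e^{-n},\qquad(3+5c_2)\eps\le\frac1{4(1+n)}.\label{ch2}
\end{gather}
For a given tube we write $\Theta=\int_{t_1}^{t_0}V$.

\emph{Step 1: a mean value inequality for $F$.}
Consider a tube of length $\delta$, and let $z_*$ be a maximum point of $\OO$ in it. By \eqref{slow}, a radius of a section of the tube splits into eight segments, each of length at most $r(x')/4$, where $x'$ is its initial point. Hence $\Omega\le8\OO(z_*)$. Lemma \ref{lem:step}(iii) and \eqref{ch1} give
\begin{equation}\label{osc}
\OO(z_0)\le\tfrac14\OO(z_*)+c_1H.
\end{equation}
Next we apply Lemma \ref{lem:step}(ii) at $z_1$ and at $z_*$ and take the average:
\[
|\uu(z_0)|\le\tfrac12e^{-\Theta}|\uu(z_1)|+\tfrac12|\uu(z_*)|+8c_1\OO(z_*)+c_1H.
\]
Since $8c_1+\kappa/4=\kappa/2$, the two inequalities imply
\begin{equation}\label{mean}
F(z_0)\le\tfrac12e^{-\Theta}F(z_1)+\tfrac12F(z_*)+c_2H.
\end{equation}

\emph{Step 2: a barrier.}
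Fix $\eta>0$. By \eqref{slow}, $F=o(\varphi)$. Therefore $F-\eta(\varphi+\lambda(t-s))$ attains its maximum $a$ over $[s,T]\times\Rd$ at some point $z_0=(t_0,x_0)$. It suffices to prove that $a\le c_0(\|\f\|_\infty+N)$, since we can then let $\eta$ tend to $0$. We may assume that $a>0$. Set
\[
\Psi=a+\eta(\varphi+\lambda(t-s)),\qquad\Psi_0=\Psi(z_0)=F(z_0).
\]
Then $F\le\Psi$ everywhere and $\Psi_0\ge a+\eta$. We shall estimate $\Psi_0$.

If $t_0=s$, then $\Psi_0\le(1+2\kappa)\|\f\|_\infty$. Otherwise, we follow $\gamma$ backwards from $z_0$ and stop as soon as $t_1=s$, or $\Theta=n$, or $\sigma=\delta$. This defines a tube. By Hypothesis \ref{hyp}(v), the function $\psi(t)=\Psi(t,\gamma(t))$ satisfies $-\psi'\le\eps V\psi-\eta\nu/\eps$. As $\eps\Theta\le1$, Gronwall's lemma gives $\psi\le3\Psi_0$, and then
\[
\psi(t)\le(1+3\eps\Theta)\Psi_0-\frac\eta\eps\int_t^{t_0}\nu.
\]
Using \eqref{slow}, we deduce that
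\begin{equation}\label{bar}
F(z_1)\le(1+3\eps\Theta)\Psi_0-\frac{\eta\sigma}\eps,\qquad F\le(1+3\eps\Theta)\Psi_0+\eta\le5\Psi_0\ \text{ in the tube}.
\end{equation}
In particular, \eqref{tube} and Hypothesis \ref{hyp}(iii) yield
\begin{equation}\label{Hest}
H\le(5\eps\Psi_0+KN)\Theta.
\end{equation}

\emph{Step 3: conclusion.}
Suppose that $t_1=s$ or $\Theta=n$. Then Lemma \ref{lem:step}(i) gives
\[
\Psi_0\le c_2\big(\|\f\|_\infty+5e^{-n}\Psi_0+5\sqrt\delta\,\Psi_0+(5\eps\Psi_0+KN)n\big).
\]
By \eqref{ch1}, $\Psi_0\le2c_2(\|\f\|_\infty+KnN)$.

Suppose instead that $\sigma=\delta$. We insert \eqref{bar} and \eqref{Hest} in \eqref{mean} and obtain
\[
\frac{1-e^{-\Theta}}2\Psi_0\le(3+5c_2)\eps\Theta\Psi_0+c_2KN\Theta+\frac\eta2\Big(1-\frac{\delta e^{-n}}\eps\Big).
\]
The last term is negative by \eqref{ch2}, and $1-e^{-\Theta}\ge\Theta/(1+n)$. Using \eqref{ch2} again, we get $\Theta\Psi_0<4(1+n)c_2KN\Theta$. Thus $\Theta>0$ and $\Psi_0<4(1+n)c_2KN$.
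\end{proof}

From now on, $\eps_0$ and $c_0$ denote the constants which correspond to $3K$.

\begin{thm}\label{thm:ex}
Let $\A$ satisfy $H(K,\eps)$ with $\eps\le\eps_0$. Let $\f$ and $\g$ be as in Theorem $\ref{thm:max}$, with $\g\in C^{\theta/2,\theta}_{\rm loc}((s,T]\times\Rd;\Rm)$. Then \eqref{cp} has a unique bounded classical solution, and it satisfies \eqref{max}.

Consequently, $\A$ defines an evolution operator $\G(t,\tau)$ in $C_b(\Rd;\Rm)$, of norm at most $c_0$. If a bounded sequence $(\f_n)\subset C_b(\Rd;\Rm)$ converges pointwise to $\f\in C_b(\Rd;\Rm)$, then $\G(\cdot,s)\f_n$ converges to $\G(\cdot,s)\f$ in $C^{1,2}_{\rm loc}((s,T]\times\Rd;\Rm)$.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:max}.

\emph{Step 1: compactness.}
On a fixed unit ball, after a linear change of time, the equation has the model form with $M_0=0$, $C_0=0$ and $\hh$ a multiple of $C\uu+\g$. So Lemmas \ref{lem:loc} and \ref{lem:step} apply, with constants which depend on the ball.

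Let $(\uu_n)$ be a uniformly bounded sequence of classical solutions of equations which, on any given ball, coincide with ours for large $n$. Assume that $\uu_n(s,\cdot)\to\f$ pointwise. By the interior Schauder estimates, a subsequence converges in $C^{1,2}_{\rm loc}((s,T]\times\Rd;\Rm)$ to a bounded solution of the equation. Estimate \eqref{loc0} passes to the limit and shows that this solution takes the value $\f$ continuously at $t=s$. The same argument works if the initial times form a convergent sequence. In view of uniqueness, this proves the last assertion of the theorem, once existence is known.

\emph{Step 2: systems which are weakly coupled at infinity.}
Assume that $Q^{ij}=q_{ij}I$ and $P=0$ outside a ball $B_a$. For $R>a+1$, compose the coefficients, $V$ and $\g$ with the radial projection onto $\overline{B_R}$. The resulting problem has bounded coefficients, and hence a bounded classical solution $\uu_R$. Outside $B_a$, with the modified coefficients,
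\[
\Big(D_t-\sum q_{ij}D_{ij}-\langle b,\nabla\rangle\Big)|\uu_R|^2\le2V(N-|\uu_R|)|\uu_R|.
\]
Let $S$ be the supremum of $|\uu_R|$ in a strip $[t_1,t_2]\times\Rd$. The scalar maximum principle gives
\[
S\le\max\Big\{N,\ \|\uu_R(t_1,\cdot)\|_\infty,\ \sup_{[t_1,t_2]\times B_a}|\uu_R|\Big\}.
\]
If $t_2-t_1$ is small, Lemma \ref{lem:step}(i) bounds the last term by $c\|\uu_R(t_1,\cdot)\|_\infty+c\sqrt{t_2-t_1}(S+N)$, with $c$ independent of $R$. Therefore $S\le c(\|\uu_R(t_1,\cdot)\|_\infty+N)$ on strips of a fixed width. The functions $\uu_R$ are thus uniformly bounded in $[s,T]\times\Rd$, and Step 1 provides a bounded solution.

\emph{Step 3: the general case.}
Let $q_{ij}$ be the first diagonal entry of $Q^{ij}$, and let $\chi_n=\min\{1,(n-\varphi)^+\}$. Replace $Q^{ij}$ by $\chi_nQ^{ij}+(1-\chi_n)q_{ij}I$ and $P$ by $\chi_nP$. By \eqref{slow}, the new operator satisfies $H(3K,\eps)$. Step 2 gives a bounded solution $\uu_n$, and Theorem \ref{thm:max} gives $|\uu_n|\le c_0(\|\f\|_\infty+N)$. We conclude by Step 1.
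\end{proof}

By the Riesz theorem and the last assertion, each map $\f\mapsto(\G(t,\tau)\f)(x)$ is represented on $C_b(\Rd;\Rm)$ by a matrix of finite signed measures.

As in \cite{AL}, we can also couple equations whose diffusions and drifts are unrelated. Each equation may now be a strongly coupled system.

\begin{coro}\label{cor:blocks}
Let $\A_1,\dots,\A_p$ satisfy the assumptions of Theorem $\ref{thm:ex}$, each with its own number of components, coefficients and auxiliary functions. Let $V_k$ be the function $V$ of $\A_k$ and let $c_0$ be the largest of the constants. Assume that the matrices $C_{kh}\in C_{\rm loc}^{\theta/2,\theta}$ satisfy $\sum_{h\ne k}|C_{kh}|\le V_k/(2c_0)$. Then, for bounded continuous data $\f_k$, the problem
\[
D_t\uu_k=\A_k\uu_k+\sum_{h\ne k}C_{kh}\uu_h,\qquad\uu_k(s,\cdot)=\f_k,\qquad k=1,\dots,p,
\]
has a unique bounded classical solution, and $\max_k\|\uu_k\|_\infty\le2c_0\max_k\|\f_k\|_\infty$.
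\end{coro}

\begin{proof}
Regard the sum as a source. Then \eqref{max} gives the estimate, and hence uniqueness. It also shows that the successive approximations converge uniformly, with ratio $1/2$. By interior estimates their limit is a classical solution.
\end{proof}

\section{Estimates of the derivatives and maximal Schauder regularity}\label{s:sch}

\begin{hyp}\label{hyp2}
The operator $\A$ satisfies $H(K,\eps)$ and
\begin{enumerate}[\rm (i)]
\item the spatial derivatives of the coefficients up to the third order belong to $C^{\theta/2,\theta}_{\rm loc}$, $\mu_0:=\inf\mu>0$, and $1/r=o(\varphi)$ at infinity;
\item $r^{-1}|DQ|+|D^2Q|+|DP|+r|D^2b|\le K\nu$ and $Db\le K\nu-(\nu/\eps-V)^+$;
\item for some constant $K'$,
\[
V+|D^3Q|+\sum_{j=2}^3\big(|D^jb|+|D^jP|\big)+\sum_{j=1}^3|D^jC|\le K'\nu.
\]
\end{enumerate}
\end{hyp}

\begin{thm}\label{thm:der}
There exists $\eps_1=\eps_1(d,m,\theta,K)\in(0,\eps_0]$ with the following property. If Hypotheses $\ref{hyp2}$ hold with $\eps\le\eps_1$, then there is a constant $c$ such that
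\[
\|\G(t,\tau)\f\|_{C^k_b(\Rd;\Rm)}\le c\,(t-\tau)^{-(k-h)/2}\|\f\|_{C^h_b(\Rd;\Rm)}
\]
for all integers $0\le h\le k\le3$, all $s\le\tau<t\le T$ and all $\f\in C_b^h(\Rd;\Rm)$.
\end{thm}

\begin{proof}
By the evolution law it suffices to consider $h\in\{k-1,k\}$ and $t-\tau\le1$. The constants below do not depend on the initial time, so we take $\tau=s$. By mollification and Theorem \ref{thm:ex} we may assume that $\f\in C_b^\infty$. Let $\uu=\G(\cdot,s)\f$. By local regularity, the functions $\ww_k=D^k\uu$, $k\le3$, are of class $C^{1,2}$ in $[s,T]\times\Rd$. Set $S_k=\sum_{j\le k}\sup|\ww_j|$, so that $S_0\le c_0\|\f\|_\infty$.

\emph{Step 1: the differentiated systems.}
For $1\le k\le3$ we have $D_t\ww_k=\A_k\ww_k+\g_k$. Here $\A_k$ has the form \eqref{op}, with the same drift $b$ and with $Q$ acting on each partial derivative. Its first-order matrices are $P$ plus terms linear in $DQ$. Its potential $C_k$ is the sum of $C$, of $(Db)^T$ acting on each of the $k$ indices of differentiation, and of terms linear in $DP$ and $D^2Q$. The remaining terms form $\g_k$, and $|\g_k|\le cK'\nu\sum_{j<k}|\ww_j|$.

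Let $W=\frac12\max\{V,\nu/\eps\}$. By Hypothesis \ref{hyp2}(ii) and \eqref{slow}, there is a constant $K_1=K_1(d,m,K)$ such that
\[
C_k\le-2W+K_1\nu,\qquad|C_k(t,x')-C_k(t,x)|\le\eps V+K_1\nu\quad\text{for }|x'-x|\le r(x).
\]
Since $\nu\le2\eps W$ and $V\le2W$, for small $\eps$ the operator $\A_k$ satisfies $H(K_2,K_2\eps)$ with $W$ in place of $V$, where $K_2=K_2(d,m,K)$. We fix $\eps_1$ so that Theorem \ref{thm:max} applies to $\A_1$, $\A_2$ and $\A_3$. We also set $\A_0=\A$ and $\g_0=\bm0$. From now on the constants may depend on $K'$ and $\mu_0$.

\emph{Step 2: local bounds.}
Assume that $S_{k-1}<\infty$, and let $0<l\le1$. We claim that
\begin{align}
|\ww_k(t,x)|&\le c\big(r(x)^{-1}+l^{-1}\big)S_{k-1}&&\text{if }t-s\ge l^2/2,\label{w1}\\
|\ww_k(t,x)|&\le c\big(r(x)^{-1}+1\big)(S_{k-1}+\|\f\|_{C_b^k})&&\text{for all }t.\label{w2}
\end{align}
Hypothesis \ref{hyp}(ii) and Taylor's formula give $|M-Db|\le c\nu$. For a suitable constant $c'$, the matrix $M'=Db-c'\nu I$ therefore satisfies $M'\le\min\{0,r^{-1}\langle b,\nabla r\rangle\}$. Set $r_l=(r^{-1}+l^{-1})^{-1}$ and $\nu_l=\mu/r_l^2$. Since $\nabla r_l/r_l=(r_l/r)\nabla r/r$, we have $M'\le r_l^{-1}\langle b,\nabla r_l\rangle$. Hypotheses \ref{hyp}(i)--(ii) hold for $\A_{k-1}$ with $r_l$ and $M'$ in place of $r$ and $M$, and with a constant independent of $l$.

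We build the tube with top $(t,x)$ using $r_l$, $M'$ and $\nu_l$, and we stop when its length equals $1$ or when we reach the time $s$. This is possible because $V\le K'\nu_l$. In this tube $\ww_{k-1}$ solves a model equation with $\rho_0=V_0=0$ and $\|\hh\|\le cS_{k-1}$. If $t-s\ge l^2/2$, the length is at least $\min\{1,\mu_0/2\}$, because $\nu_l\ge\mu_0l^{-2}$. Thus \eqref{w1} follows from \eqref{loc1}. For \eqref{w2} take $l=1$, and use \eqref{loc1} if the length is $1$ and \eqref{loc2} otherwise.

\emph{Step 3: global bounds.}
If $S_{k-1}<\infty$, then $\ww_k=o(\varphi)$ by \eqref{w2}. Theorem \ref{thm:max}, applied to $\A_k$, gives $\sup|\ww_k|\le c(\|\f\|_{C^k_b}+S_{k-1})$. By induction, $S_k\le c\|\f\|_{C_b^k}$. This is the case $h=k$.

Now fix $t$ and let $l=\sqrt{t-s}$. Choose $\zeta\in C^1([s,t];[0,1])$ which vanishes in $[s,s+l^2/2]$, with $\zeta(t)=1$ and $|\zeta'|\le4l^{-2}$. The function $\zeta(\tau)e^{-(\tau-s)/l^2}\ww_k(\tau,x)$ solves the Cauchy problem for $\A_k-l^{-2}$ with zero initial datum. By \eqref{w1} and the inequality $r^{-2}\le\nu/\mu_0$, its source is bounded by
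\[
c\big(l^{-2}(r^{-1}+l^{-1})+\nu\big)S_{k-1}\le c\,l^{-1}(W+l^{-2})S_{k-1}.
\]
Theorem \ref{thm:max} and Remark \ref{rmk} give $|\ww_k(t,\cdot)|\le cl^{-1}\|\f\|_{C_b^{k-1}}$. This is the case $h=k-1$.
\end{proof}

When $\A$ is autonomous, we understand that the auxiliary functions in the hypotheses do not depend on $t$, and we set $\T(t)=\G(t,0)$ for $t\ge0$.

\begin{thm}\label{thm:sch}
Let the assumptions of Theorem $\ref{thm:der}$ hold, and let $\beta\in(0,1)$.
\begin{enumerate}[\rm (i)]
\item For $\f\in C_b^{2+\beta}(\Rd;\Rm)$ and $\g\in C_b^{0,\beta}([s,T]\times\Rd;\Rm)$, problem \eqref{cp} has a unique bounded classical solution, and
\[
\sup_{t\in[s,T]}\|\uu(t,\cdot)\|_{C_b^{2+\beta}}\le c\Big(\|\f\|_{C_b^{2+\beta}}+\sup_{t\in[s,T]}\|\g(t,\cdot)\|_{C_b^\beta}\Big).
\]
\item If $\A$ is autonomous, $\omega>0$ and $\f\in C_b^\beta(\Rd;\Rm)$, then the system $\omega\uu-\A\uu=\f$ has a unique bounded solution of class $C^2$, and $\|\uu\|_{C_b^{2+\beta}}\le c\|\f\|_{C_b^\beta}$.
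\end{enumerate}
\end{thm}

\begin{proof}
We use the method of \cite{Lu}. Interpolation of the estimates in Theorem \ref{thm:der} shows that $\G(t,\tau)$ is uniformly bounded in $C_b^\beta$ and in $C_b^{2+\beta}$, and that
\begin{equation}\label{interp}
\|\G(t,\tau)\|_{L(C_b^\beta,C_b^k)}\le c(t-\tau)^{-(k-\beta)/2},\qquad k=2,3.
\end{equation}
Set $\vv(t,x)=\int_s^t(\G(t,\tau)\g(\tau,\cdot))(x)\,d\tau$. The integrand is continuous, by Step 1 in the proof of Theorem \ref{thm:ex}. Estimate \eqref{interp} with $k=2$ allows us to differentiate under the integral sign. Hence $\G(\cdot,s)\f+\vv$ is a bounded classical solution to \eqref{cp}, and it is unique by Theorem \ref{thm:max}.

Given $0<\xi<1$, split the integral according to whether $t-\tau<\xi$ or not. With $J=\sup_\tau\|\g(\tau,\cdot)\|_{C_b^\beta}$, the first part has $C_b^\beta$-norm at most $c\xi J$ and the second has $C_b^3$-norm at most $c\xi^{1-(3-\beta)/2}J$. Therefore $\vv(t,\cdot)$ has norm at most $cJ$ in $(C_b^\beta,C_b^3)_{2/(3-\beta),\infty}=C_b^{2+\beta}$. This proves (i).

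In (ii), the same argument applies to $\uu=\int_0^\infty e^{-\omega t}\T(t)\f\,dt$, since $\|\T(t)\|_{L(C_b,C_b^3)}\le c$ for $t\ge1$. If $\uu$ is a bounded solution with $\f=\bm0$, then $\T(t)\uu=e^{\omega t}\uu$, and \eqref{max} forces $\uu=\bm0$.
\end{proof}

\section{Invariant measures and asymptotic behaviour}\label{s:inv}

Let $\A$ be autonomous. A family $(\pi_1,\dots,\pi_m)$ of finite signed Borel measures is a \emph{system of invariant measures} for $\T(t)$ if $\sum_k\int(\T(t)\f)_k\,d\pi_k$ is independent of $t$ for every $\f\in C_b(\Rd;\Rm)$. For operators with a scalar principal part, such systems are studied in \cite{AAL} and \cite[Section 5]{AL} by means of a dominating scalar semigroup. Here we use inequality \eqref{osc} instead.

\begin{thm}\label{thm:inv}
Let $\A$ be autonomous, with $C=0$. Assume $H(K,\eps)$ with $\eps\le\eps_0$, $V=0$ and $\nu_0:=\inf\nu>0$. Then there exist $\omega>0$ and an $m\times m$ matrix $\Pi$ of finite signed measures, with $\Pi(\Rd)=I$, such that for every $R>0$
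\[
\sup_{x\in B_R}\Big|(\T(t)\f)(x)-\int_{\Rd}\Pi(dy)\f(y)\Big|\le c_Re^{-\omega t}\|\f\|_\infty,\qquad t\ge0,\ \f\in C_b(\Rd;\Rm).
\]
The rows of $\Pi$ form a basis of the space of the systems of invariant measures.
\end{thm}

\begin{proof}
Let $\|\f\|_\infty\le1$ and $\uu=\T(\cdot)\f$. Denote by $S(t)$ the supremum of $\OO$ in $[t,\infty)\times\Rd$, so that $S(0)\le2c_0$. A tube of length $\delta$ lasts a time at most $\delta/\nu_0$, and in it $H=0$ and $E=I$. By \eqref{osc}, $S(t+\delta/\nu_0)\le S(t)/4$. Thus $S(t)\le ce^{-\omega t}$ with $\omega=\nu_0\delta^{-1}\log4$. Since $r$ is bounded away from zero on compact sets,
\[
|\uu(t,x)-\uu(t,0)|\le c_Re^{-\omega t},\qquad x\in B_R.
\]
For $t\ge\delta/\nu_0$, the tubes of length $\delta$ with top $(t,0)$ can be taken to be time translates of each other. Let $l_0>0$ be their duration. Lemma \ref{lem:step}(ii) and the last estimate give $|\uu(t,0)-\uu(t',0)|\le ce^{-\omega t}$ for $t-l_0\le t'\le t$.

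It follows that the measures which represent $\f\mapsto(\T(t)\f)(0)$ converge in total variation, at the rate $e^{-\omega t}$, to a limit $\Pi$. This proves the estimate. Since $\T(t)$ preserves constant functions, $\Pi(\Rd)=I$, and so the rows of $\Pi$ are linearly independent. They are invariant by the semigroup law. Conversely, if $(\pi_k)$ is invariant, dominated convergence as $t\to\infty$ gives
\[
\sum_k\int f_k\,d\pi_k=\sum_k\pi_k(\Rd)\Big(\int\Pi(dy)\f(y)\Big)_k.
\]
Hence $(\pi_k)$ is a linear combination of the rows of $\Pi$.
\end{proof}

\section{Examples and counterexamples}\label{s:ex}

In the examples the local H\"older regularity of the coefficients is understood.

\begin{example}
Let $\alpha,\beta,\gamma\ge0$ and $p$ satisfy \eqref{range}, and let $b=-x\jx^\beta$. Assume that, for some $c,c'>0$ and for $0\le j\le3$,
\begin{gather*}
Q[\xi]\ge c\jx^\alpha|\xi|^2,\qquad C\le c'-c\jx^\gamma,\\
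|D^jQ|\le c'\jx^{\alpha-j},\qquad|D^jP|\le c'\jx^{p-j},\qquad|D^jC|\le c'\jx^{\gamma-j}.
\end{gather*}
Then Theorems \ref{thm:ex}, \ref{thm:der} and \ref{thm:sch} apply to $\A-\omega$ for large $\omega$.

To see this, set $k=\max\{\beta,\gamma\}$ and $a=(\alpha-k)/2<1$. By \eqref{range} there exists $a'\in(a,1)$ such that $3a'+\beta-1\le\alpha$ and $p+a'\le\alpha$. Let $\mu$ be a small multiple of $\jx^\alpha$, and for $\eta>0$ define
\begin{gather*}
\frac1r=\eta\jx^{-a}+4(1+|a|+|a'|)\jx^{-a'},\qquad M=Db,\\
\rho=(1-(a')^+)\jx^\beta,\qquad V=c\jx^\gamma+\omega-c'.
\end{gather*}
Then $|\nabla r|\le1/2$ and $r\le\jx^{a'}/4$. The bounds involving $K$ in Hypotheses \ref{hyp}, and the first one in Hypothesis \ref{hyp2}(ii), therefore hold with $K$ independent of $\eta$ and of $\omega\ge c'$. Moreover,
\[
Db\le-\jx^\beta\le\min\{0,r^{-1}\langle b,\nabla r\rangle\}-\rho.
\]
Fix $\eps\le\eps_1$. At infinity, $\nu$ is asymptotic to a fixed multiple of $\eta^2\jx^k$, and $r|DC|=o(\jx^\gamma)$. Hence Hypotheses \ref{hyp}(iii)--(iv) and the rest of \ref{hyp2}(ii) hold if we choose first $\eta$ small and then $\omega$ large. Hypothesis \ref{hyp}(v) holds with $\varphi=1+\eta'\jx^{1-a}$ and $\eta'$ small, since $\langle b,\nabla\varphi\rangle-\eps V\varphi$ is negative and of order $\jx^{k+1-a}$ at infinity. The remaining conditions in Hypotheses \ref{hyp2} follow at once, because $\nu$ is comparable with $\jx^k$.

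If $d\ge3$ and $\alpha>2+k$, uniqueness fails already for the scalar operator $\mathcal A=\jx^\alpha\Delta+\langle b,\nabla\rangle-\jx^\gamma$. Indeed, for small $\delta$ and large $R$ the function $(R^{-\delta}-|x|^{-\delta})^+$ is a subsolution of $\mathcal Au=u$ and $1$ is a supersolution, so this equation has a nontrivial bounded solution.
\end{example}

\begin{example}
Let $Q$ be bounded and uniformly $\theta$-H\"older continuous in $x$, with $Q[\xi]\ge|\xi|^2$. We take $\mu=1$, $M=Db$ and $\varphi=\jx$.

(a) Let $b=-xe^{|x|^2}$, $|P|\le ce^{2|x|^2/5}$, and let $C$ be bounded. With $r=\frac12e^{-2|x|^2/5}$ and $\rho=e^{|x|^2}$, the function $r^3|D^2b|$ is bounded, $\langle b,\nabla r\rangle\ge0$ and $\nu=o(\rho)$. Hence Theorem \ref{thm:ex} applies to $\A-\omega$ for large $\omega$.

(b) Let $\A$ be autonomous, with $b=-Lx\jx^\beta$, $\beta\ge0$, $P$ bounded and $C=0$. Take $\rho=L\jx^\beta$ and $r=\rho^{-1/3}$. For large $L$ the constant $K$ does not depend on $L$, while $\nu\le L^{-1/3}\rho$. Hence Theorem \ref{thm:inv} applies when $L$ is large.
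\end{example}

We finally show that second-order coupling does require more than the scalar theory. We identify $\R^2$ with $\mathbb C$. If ${\rm Re}\,a>0$, then $a\Delta$ is a system of two equations with $Q[\xi]\ge({\rm Re}\,a)|\xi|^2$.

\begin{thm}\label{thm:cex}
Let $d=5$ and $m=2$. There exists $a\in\mathbb C$, with ${\rm Re}\,a>0$, such that the following properties hold for $\A=a\Delta+\langle b,\nabla\rangle$.
\begin{enumerate}[\rm (i)]
\item There are $K$, $\eps$ and smooth uniformly convex functions $\Psi_j$ such that all the drifts $b=-\nabla\Psi_j$ satisfy $H(K,\eps)$ with $V=0$, but \eqref{max} does not hold for bounded solutions in $[0,1]\times\R^5$ with a constant independent of $j$.
\item There are a smooth drift $b$ with $Db\le1$ and a datum $f\in C_b(\R^5;\mathbb C)$ such that the problem $D_tu=\A u$, $u(0,\cdot)=f$, has no bounded classical solution in any strip $[0,T]\times\R^5$.
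\end{enumerate}
\end{thm}

For the drift in (ii), $1+|x|^2$ is a Lyapunov function of the scalar operator $\Delta+\langle b,\nabla\rangle$, so the scalar Cauchy problem is well posed.

\begin{proof}
\emph{Step 1: a complex weight with zero mass.}
Let $\Psi_0=(|x|-1)^+$. For ${\rm Re}\,z>0$, polar coordinates give
\[
\int_{\R^5}e^{-z\Psi_0}dx=c\,z^{-5}q(z),\qquad q(z)=z^5+5z^4+20z^3+60z^2+120z+120.
\]
For real $y$, ${\rm Im}\,q(iy)=y((y^2-10)^2+20)$ vanishes only at $y=0$, and $q(0)\neq0$. So $q$ has no imaginary zeros. If all its zeros were in the left half-plane, the argument of $q(iy)$ would increase by $5\pi$ along $\R$, and ${\rm Im}\,q(iy)$ would vanish more than once. Hence $q$ has a zero with positive real part.

Let $\varrho_k$ be radial mollifiers and consider the functions $\Psi_0*\varrho_k+k^{-1}(|x|^2+|x|^4)$. They lie above $\Psi_0$ and converge to it. By Hurwitz's theorem, one of them, which we denote by $\Psi(x)=\psi(|x|)$, satisfies
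\begin{equation}\label{zero}
\int_{\R^5}e^{-z\Psi}dx=0\quad\text{for some $z$ with }{\rm Re}\,z>0.
\end{equation}
We set $a=1/z$ and $\mathcal B=a\Delta-\langle\nabla\Psi,\nabla\rangle=ae^{z\Psi}{\rm div}(e^{-z\Psi}\nabla)$.

\emph{Step 2: proof of \rm(i).}
The smooth radial function $w$ defined by $w(0)=0$ and
\[
w'(R)=zR^{-4}e^{z\psi(R)}\int_0^Re^{-z\psi(p)}p^4dp=-zR^{-4}e^{z\psi(R)}\int_R^\infty e^{-z\psi(p)}p^4dp
\]
solves $\mathcal Bw=1$. The second equality comes from \eqref{zero}. By convexity, $\psi(p)-\psi(R)\ge\psi'(R)(p-R)$. So $|w'(R)|\le c/\psi'(R)\le cR^{-3}$ for $R\ge1$, and $w$ is bounded.

We have $D^2\Psi\ge c\jx^2$ and $|D^3\Psi|\le c'\jx$. Therefore $\mathcal B$ satisfies $H(K,\eps)$ for some $K$ and $\eps$, with
\[
\mu={\rm Re}\,a,\quad r=\frac1{2\jx},\quad M=-D^2\Psi,\quad\rho=c\jx^2,\quad V=0,\quad\varphi=\jx.
\]
Parabolic scaling preserves $K$ and $\eps$, so the same holds for $\Psi_j(x)=\Psi(jx)$. The corresponding equation has the solution $w(jx)+j^2t$, and (i) follows.

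\emph{Step 3: proof of \rm(ii).}
Choose smooth compactly supported functions $h_j\ge0$ on $[0,\infty)$ such that $h_j(R)=j\psi'(jR)$ for $R\le1$ and $h_j'\ge-1$. The fields $b_j(x)=-h_j(|x|)x/|x|$ satisfy $Db_j\le1$. Let $b=\sum_jb_j(\cdot-x_j)$, where the points $x_j$ are so far apart that the supports are disjoint and locally finite. Choose $f_0\in C_c(B_{1/2})$ such that $\int f_0e^{-z\Psi}\ne0$, and set $f(x)=\sum_jj^{-1}f_0(j(x-x_j))$.

Suppose that $u$ is a bounded classical solution in $[0,T]\times\R^5$. Then $v(t,y)=u(t/j^2,x_j+y/j)$ solves $D_tv=\mathcal Bv$ in $(0,j^2T]\times B_j$, and $v(0,\cdot)=f_0/j$ in $B_j$. Let $\chi\in C_c^\infty(B_1)$ equal $1$ in $B_{1/2}$, and put
\[
\phi(t,y)=\chi(y/j)\big(w(y)+j^2T-t\big).
\]
Integration by parts gives
\[
\frac d{dt}\int v\phi\,e^{-z\Psi}dy=\int v\,(D_t\phi+\mathcal B\phi)\,e^{-z\Psi}dy.
\]
The function $D_t\phi+\mathcal B\phi$ vanishes in $B_{j/2}$ and is bounded by a power of $j$, while $|e^{-z\Psi}|\le e^{-cj^4}$ outside $B_{j/2}$. So the integral of the right-hand side over $[0,j^2T]$ tends to $0$ as $j\to\infty$. On the other hand, $\int v\phi e^{-z\Psi}$ is bounded in $j$ at $t=j^2T$, and at $t=0$ it equals $jT\int f_0e^{-z\Psi}+O(1)$. This is a contradiction.
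\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:ker}}

After multiplication by a scalar function of $t$, we may assume that $V_0=0$. We construct a parametrix whose symbol is transported exactly by the drift.

\emph{Step 1: symbols.}
Fix $\tau<t$. For $\xi\in\mathbb C^d$ set
\[
\zeta(p)=\Phi(p,\tau)^T\xi,\qquad S=\int_\tau^t\Phi(p,\tau)\Phi(p,\tau)^Tdp,\qquad|\xi|_S^2=\int_\tau^t|\zeta(p)|^2dp.
\]
Since $\Phi(t,\tau)=\Phi(p,\tau)\Phi(t,p)$ and $|\Phi|\le1$, the function $|\zeta(p)|$ is nonincreasing. Hence
\begin{equation}\label{a1}
\sqrt{t-\tau}\,|\zeta(t)|\le|\xi|_S.
\end{equation}
The kernel of $\Gamma(t,\tau)$ at $y$ is the Gaussian measure with mean $\Phi(t,\tau)y$ and covariance $2\Lambda S$. Given a matrix symbol $q(y,\xi)$, define
\[
{\rm Op}(q)\f(y)=(2\pi)^{-d}\int_{\Rd}\Big(\int_{\Rd}e^{i\langle w,\xi\rangle}q(y,\xi)\,d\xi\Big)\f(\Phi(t,\tau)y-w)\,dw.
\]
Suppose that $q$ is entire in $\xi$ and that $|q|\le\mathcal E$, where
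\[
\mathcal E(\xi):=\exp\big(-\tfrac14|{\rm Re}\,\xi|_S^2+\Lambda|{\rm Im}\,\xi|_S^2\big).
\]
Shifting the contour to ${\rm Im}\,\xi=(2\Lambda S)^{-1}w$, we bound the inner integral by $c(\det S)^{-1/2}e^{-\langle S^{-1}w,w\rangle/(4\Lambda)}$. Thus
\begin{equation}\label{a2}
|{\rm Op}(q)\f|\le c\,\Gamma(t,\tau)|\f|.
\end{equation}

\emph{Step 2: the parametrix.}
Let $A_\ell$ be the mollification of $A$ with respect to $y$ at the scale $\ell\in(0,1]$. It has the same ellipticity and size bounds as $A$, and
\[
|A-A_\ell|+\ell|D_yA_\ell|+\ell|\partial_\ell A_\ell|+\ell^2|D^2_yA_\ell|\le c\ell^\theta.
\]
Define $X(t,y,\xi,\ell)=Y(t)$, where $Y$ solves the matrix equation
\[
Y'(p)=\big(C_0(p)-A_\ell(p,\Phi(t,p)y)[\zeta(p)]\big)Y(p),\qquad Y(\tau)=I.
\]
The function $X$ is entire in $\xi$. The operator $D_t-\langle M_0(t)y,\nabla_y\rangle$ annihilates $\Phi(t,p)y$. Therefore, for fixed $\ell$,
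\begin{equation}\label{a3}
(D_t-\langle M_0(t)y,\nabla_y\rangle)X=\big(C_0(t)-A_\ell(t,y)[\zeta(t)]\big)X.
\end{equation}

For $\zeta\in\mathbb C^d$, the Hermitian part of $A_\ell[\zeta]$ is at least $\frac12|{\rm Re}\,\zeta|^2-3K_0^2|{\rm Im}\,\zeta|^2$. As $C_0\le0$, the propagator of the equation for $Y$ on an interval $[p_1,p_2]$ has norm at most
\[
\exp\int_{p_1}^{p_2}\big(-\tfrac12|{\rm Re}\,\zeta(p)|^2+3K_0^2|{\rm Im}\,\zeta(p)|^2\big)dp.
\]
We differentiate the equation with respect to $y$ and $\ell$, and use the variation-of-constants formula and $|\Phi|\le1$. The first derivatives of $X$ are then bounded by the above exponential on $[\tau,t]$ times $c\ell^{\theta-1}|\xi|_S^2$. For $D_y^2X$ the factor is $c\ell^{\theta-2}(|\xi|_S^2+|\xi|_S^4)$. Powers of $|\xi|_S$ can be absorbed by the exponential, so
\begin{equation}\label{a4}
(1+|\xi|_S^2)\big(|X|+\ell^{1-\theta}|D_yX|+\ell^{1-\theta}|\partial_\ell X|+\ell^{2-\theta}|D_y^2X|\big)\le c\,\mathcal E.
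\end{equation}

Now take $\ell=\sqrt{t-\tau}$, write $\zeta=\zeta(t)$ and set $\bm Z(t,\tau)={\rm Op}(X)$. Then $D_j\bm Z={\rm Op}(i\zeta_jX+D_jX)$. By \eqref{a3}, the error $\bm J(t,\tau):=(\LL-D_t)\bm Z(t,\tau)$ has the symbol
\begin{align*}
&(A_\ell-A)[\zeta]X+\sum_{j,k}A^{jk}\big(i\zeta_jD_kX+i\zeta_kD_jX+D_{jk}X\big)\\
&\qquad+\sum_jR^j(i\zeta_jX+D_jX)-\frac1{2\ell}\partial_\ell X.
\end{align*}
Neither $M_0$ nor $C_0$ appears here. From \eqref{a1}, \eqref{a2} and \eqref{a4} we obtain
\begin{equation}\label{a5}
|\bm Z(t,\tau)\f|+(t-\tau)^{1/2}|D\bm Z(t,\tau)\f|+(t-\tau)^{1-\theta/2}|\bm J(t,\tau)\f|\le c\,\Gamma(t,\tau)|\f|.
\end{equation}

\emph{Step 3: summation.}
On constant functions $\bm Z(t,\tau)$ acts as $E(t,\tau)$. By \eqref{a5}, $\bm Z(t,\tau)\f$ therefore tends to $\f$ boundedly and locally uniformly as $t\downarrow\tau$. When $t-\tau$ is bounded away from zero, $\bm J(t,\tau)\f$ is uniformly H\"older continuous in $y$. We apply the variation-of-constants formula to $\bm Z(\cdot,\tau)\f$ from a time $\tau'>\tau$, and let $\tau'\downarrow\tau$. This gives
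\[
\U=\bm Z+\U*\bm J,\qquad\text{where }(\U*\bm J)(t,\tau):=\int_\tau^t\U(t,p)\bm J(p,\tau)\,dp.
\]
Since $\Gamma(t,p)\Gamma(p,\tau)=\Gamma(t,\tau)$, estimate \eqref{a5} yields
\[
|\bm J^{*n}(t,\tau)\f|\le\frac{c^n(t-\tau)^{n\theta/2-1}}{\Gamma_{\rm e}(n\theta/2)}\,\Gamma(t,\tau)|\f|,
\]
where $\Gamma_{\rm e}$ is Euler's function. The operators $\U(t,p)$ are uniformly bounded by the classical theory, so $\U*\bm J^{*n}\to0$. Hence $\U=\bm Z+\sum_{n\ge1}\bm Z*\bm J^{*n}$. We estimate this series and its gradient by \eqref{a5}, and \eqref{ker} follows.\qed

\end{document}
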